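\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\m}{\mathbf{m}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\partial}
\numberwithin{equation}{section}

\begin{document}

\title[Free multiplicities and triple points]{Free multiplicities on line arrangements with at most triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the free multiplicities on all line arrangements with only double and triple points, in characteristic zero. Exactly seven intersection lattices carry a free multiplicity, and that of $X_3$ is the only non-free one among them. For the two that had not been settled, the non-Fano and dual Hesse arrangements, we list every free multiplicity.
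\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic zero and let $V=\kk^3$, with coordinate ring $S$. We view a central arrangement of rank three in $V$ as an arrangement of lines in $\mathbb{P}(V)$, and call it a \emph{triple arrangement} if no four of its lines are concurrent. DiPasquale and Wakefield \cite{DW} found the free multiplicities on one family of triple arrangements, the moduli of $X_3$, given by $xyz(x-\alpha y)(x+z)(y+z)$ with $\alpha\neq0,1$. In this paper we find the free multiplicities on every triple arrangement.

Besides \cite{DW}, the closest earlier results are the following.
\begin{enumerate}
\item All multiplicities on a product of arrangements of rank at most two are free, and these are the only such arrangements \cite{ATY09}. Generic arrangements have no free multiplicity \cite{Y10}.
\item The free multiplicities on the deleted $A_3$ arrangement were classified by Abe \cite{A07}, and those on $A_3$ by DiPasquale, Francisco, Mermin, and Schweig \cite{DFMS}, building on \cite{ANN09,ATW08}.
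\item DiPasquale \cite{D2} showed that an arrangement with a free multiplicity is formal, and extended \cite{DW} to the formal arrangements whose relations of length three are independent. For $n$ lines with $t$ triple points, this covers the case $t\le n-3$.
\item M\"ucksch, R\"ohrle, and Wiesner \cite{MRW} settled the constant multiplicities on the non-Fano arrangement (their $\A_{C_3}$) and found a two-parameter family of free ones. The full classification was left open.
\item Hoge, Mano, R\"ohrle, and Stump \cite{HMRS} proved that the constant multiplicities on the dual Hesse arrangement are free.
\end{enumerate}

Our main result, Theorem~\ref{thm:main}, says that a triple arrangement has a free multiplicity if and only if it is one of
\[
\text{Boolean},\quad A_1\times A_2,\quad \text{deleted }A_3,\quad X_3,\quad A_3,\quad \text{non-Fano},\quad \text{dual Hesse}.
\]
Theorems~\ref{thm:fano} and~\ref{thm:hesse} list the free multiplicities on the last two, which completes the classification. The phenomena found in \cite{DW} are therefore unique in this class. No other triple arrangement is non-free and has a free multiplicity, and on no other does freeness of a multiplicity depend on more than the lattice. We do not treat points of multiplicity four, where even the local exponents are not known in general.

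The proof lowers a free multiplicity one step at a time until no free step remains. Differentiating a basis then gives an inequality that is linear in the multiplicities. We combine it with the quadratic identity of Abe, Terao, and Wakefield \cite{ATW07}, which was used in a similar way for braid arrangements in \cite{D1}. To prove freeness we use Yoshinaga's universal derivations \cite{Y02} (see also \cite{ARSY,AMRW}). For the non-Fano arrangement we construct these from Bessel polynomials.

Section~\ref{sec:setup} fixes notation and Section~\ref{sec:add} contains the general tools. Section~\ref{sec:fano} treats the non-Fano arrangement, Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:hesse} treats the dual Hesse arrangement. In Section~\ref{sec:ext} we deduce Terao's conjecture for the extensions of all triple arrangements.

\section{Set up}\label{sec:setup}

Freeness is unaffected by field extension, so we take $\kk$ algebraically closed. Throughout, $\A$ is a triple arrangement with $n$ lines, $t$ triple points, and $n_2$ double points. A line $H=\ker\alpha_H$ contains $t_H$ triple points and $\delta_H$ double points. Thus $2t_H+\delta_H=n-1$ and $3t+n_2=\binom n2$.

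\subsection{Derivations on multi-arrangements}
For $\m=(m_H)_{H\in\A}$ put
\[
D(\m)=\{\theta\in\mathrm{Der}(S): \alpha_H^{m_H}\text{ divides }\theta(\alpha_H)\text{ for all }H\in\A\}.
\]
We call $\m$ \emph{free} if this module is free, and then write $d_1\le d_2\le d_3$ for the exponents. Their sum is $|\m|=\sum m_H$. By Saito's criterion \cite{Z89}, three elements of $D(\m)$ form a basis exactly when their determinant is a non-zero constant times $\prod\alpha_H^{m_H}$. A \emph{multiplicity on $\A$} has positive entries, but we allow zero entries in intermediate steps. We write $\one_B$ for the indicator of $B\subset\A$ and $\one_H$ for $\one_{\{H\}}$.

Let $X$ be an intersection point whose lines have multiplicities $a\ge b\ge c$, with $c=0$ at a double point. Put $m_X=a+b+c$. By Wakamiko's theorem \cite{W07}, the two exponents at $X$ are
\begin{equation}\label{eq:wak}
e_X=\min\{\lfloor m_X/2\rfloor,\ b+c\},\qquad e_X'=m_X-e_X.
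\end{equation}
For a triple point, the \emph{excess} is $\xi_X=\max\{0,a-b-c\}$. The gap $\Delta_X=e'_X-e_X$ equals $\xi_X$ if $\xi_X>0$, and is the parity of $m_X$ otherwise. A triple point is \emph{proper} if $m_X$ is odd and $\xi_X=0$, and \emph{improper} otherwise. We call $\m$ \emph{balanced} if every $\xi_X\le1$. Let $R=\sum\Delta_X^2$, summed over the triple points, and let $\tau$ be the number of triple points with $m_X$ odd. If $\m$ is balanced then $R=\tau$.

Write $W(a_1,\dots,a_k)=\sum_{i<j}(a_i-a_j)^2$, and define
\[
\Gamma(\m)=|\m|^2-3\sum_X e_Xe'_X,
\]
summed over all intersection points. If $\m$ is free then $\sum e_Xe'_X=\sum_{i<j}d_id_j$ by \cite[Corollary~4.6]{ATW07}. So for free $\m$,
\begin{equation}\label{eq:gamma}
\Gamma=\tfrac12W(d_1,d_2,d_3),\qquad \Gamma\ge(d_3-d_2)^2,\qquad 4\Gamma\ge(|\m|-3d_1)^2 .
\end{equation}
When $\Gamma\le4$, the exponents are determined by $\Gamma$ and $|\m|$. Expanding the definition gives, for every $\m$,
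\begin{equation}\label{eq:local}
\Gamma=\sum_Hm_H^2-\sum_X\gamma_X,
\end{equation}
where $\gamma_X=ab$ at a double point and $4\gamma_X=a^2+b^2+c^2+W(a,b,c)-3\Delta_X^2$ at a triple point. If $a\ge b+c$, the latter reads $\gamma_X=a(b+c)-2bc$.

\subsection{The seven arrangements}
The \emph{non-Fano arrangement} $\F$ consists of the coordinate lines $C_i=\{x_i=0\}$ and the lines $L_0,\dots,L_3$ defined by
\[
\alpha_0=x_1+x_2+x_3,\qquad \alpha_i=2x_i-\alpha_0\quad(i=1,2,3).
\]
Its triple points are $L_0\cap L_i\cap C_i$ and $L_j\cap L_k\cap C_i$, for $\{i,j,k\}=\{1,2,3\}$. Its symmetries permute the $L_i$ arbitrarily. We write $\m=(p_0,p_1,p_2,p_3;q_1,q_2,q_3)$, with $p_i$ on $L_i$ and $q_i$ on $C_i$, and put $P=\sum p_i$ and $Q=\sum q_i$. Removing $C_3$ gives $A_3$, and removing $L_0$ gives $X_3$ with $\alpha=-1$. The \emph{dual Hesse arrangement} $\He$ is defined by $(x^3-y^3)(y^3-z^3)(z^3-x^3)$. It has twelve triple points and no double points. From \eqref{eq:local} we get
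\begin{align}
4\Gamma&=3R-W(p_0+p_3,\ p_1+p_2,\ q_1+q_2)&&\text{on }A_3,\label{eq:GA}\\
8\Gamma&=6R-3W(p_0,p_1,p_2,p_3)-(P-2Q)^2&&\text{on }\F,\label{eq:GF}\\
4\Gamma&=3R-W(\m)&&\text{on }\He.\label{eq:GH}
\end{align}

We call $\A$ \emph{listed} if it is one of the seven arrangements named in the introduction, where $X_3$ stands for any member of its moduli.

\begin{lem}\label{lem:listed}
$\A$ is listed if $n\le6$ and $t\ge n-3$, if $n=7$ and $t\ge6$, or if $n=9$ and $t\ge11$.
\end{lem}
\begin{proof}
The case $n\le6$ is an inspection. If $n=7$ and $t\geq 6$, the matroid is the Fano or the non-Fano matroid. The first needs characteristic two, and the second has a unique realization.

Let $n=9$. If $t=11$, the three double points form a triangle, since every $\delta_H$ is even. Counting this triangle as a block, we obtain in either case the Steiner system $AG(2,3)$. Take a parallel class, containing the triangle if there is one. In suitable affine coordinates two of its blocks are $f(x)=0$ and $h(y)=0$, for monic cubics $f,h$ with distinct roots. The third block passes through their nine intersections, so it is $f(x)=\lambda h(y)$ with $\lambda\ne0$. This curve is smooth at infinity. It has at most two singular points, because a cubic takes distinct values at distinct critical points. So its three lines are concurrent. Then $f$ and $h$ have double critical points, and $\A=\He$.
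\end{proof}

All multiplicities on the Boolean arrangement and on $A_1\times A_2$ are free. A multiplicity on the deleted $A_3$ arrangement is free exactly when $b+c\le a+1$ at one of the two triple points, where $a$ is the multiplicity of the line joining them \cite{A07}. Our proofs use the next two results.

\begin{thm}[{\cite[Theorem~4.2]{DW}}]\label{thm:DW}
The free multiplicities on $X_3$ are $[k,k,k,1,1,1]$ with $\alpha^{k-1}\ne1$, where $k$ is placed on the lines with two triple points. The exponents are $(k+1,k+1,k+1)$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.1 and Section~5]{DFMS}}]\label{thm:A3}
A free multiplicity on $A_3=\F\setminus\{C_3\}$ is balanced or has a free vertex. The latter means that, after a symmetry,
\begin{equation}\label{eq:FV}
q_1\ge p_2+p_3-1,\qquad p_0\ge p_2+q_2-1,\qquad p_1\ge p_3+q_2-1 .
\end{equation}
\end{thm}

Let $Y=L_0\cap L_1\cap C_1$. An element of $D(\m)$ of degree less than $e_Y$ is a multiple of the constant vector field along $Y$. Hence, for free $\m$ on $A_3$,
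\begin{equation}\label{eq:FVd}
d_1\ge\min\{e_Y,\ p_2+p_3+q_2\}.
\end{equation}

\section{Addition, deletion, and differentiation}\label{sec:add}

\subsection{Changing one multiplicity}
Let $X$ be a triple point on $H$ whose other two lines have multiplicities $b,c$. Put
\[
\varphi_X(H)=\max\Big\{0,\ \min\Big\{b,\ c,\ \frac{b+c-m_H}{2}\Big\}\Big\},
\]
and put $\varphi_X(H)=0$ at all other points of $H$. Define
\[
\kappa_H=m_H+\sum_{X\in H}\lfloor\varphi_X(H)\rfloor,\qquad \beta_H=m_H+\sum_{X\in H}\lceil\varphi_X(H)\rceil .
\]
By \eqref{eq:wak}, raising $m_H$ by one raises one exponent at $X$, namely $m_H+\lfloor\varphi_X(H)\rfloor$. Consequently
\begin{equation}\label{eq:step}
\beta_H(\m+\one_H)=\kappa_H(\m)+1,\qquad \Gamma(\m+\one_H)-\Gamma(\m)=3\kappa_H(\m)+1-|\m| .
\end{equation}
The following is a rank three form of the addition-deletion theorem of \cite{ATW08}.

\begin{lem}\label{lem:ad}
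Let $\m$ be free with basis $\theta_1,\theta_2,\theta_3$ of degrees $d_1,d_2,d_3$, and let $H\in\A$.
\begin{enumerate}
\item $\m+\one_H$ is free if and only if some $\theta_i$ of degree $\kappa_H$ is not in $D(\m+\one_H)$. Its exponents then arise by raising $d_i$ by one. The condition holds whenever $\kappa_H\ge d_2$.
\item Let $m_H>0$. The relations $\sum s_i\theta_i\equiv0 \pmod{\alpha_H}$ over $S/(\alpha_H)$ are generated by one relation, with $\deg s_i=\beta_H-d_i$. At the generic point of $H$, the module $D(\m-\one_H)$ is generated by $D(\m)$ and $\alpha_H^{-1}\sum s_i\theta_i$. If some $s_i$ is a non-zero constant, then $\m-\one_H$ is free. This happens whenever $\beta_H\le d_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E(\m)$ be the vector bundle on $\mathbb{P}^2$ associated with $D(\m)$. For $X\in H$, the rank two modules at $X$ for $\m$ and $\m+\one_H$ have bases $\theta,\theta'$ and $\theta,\alpha_H\theta'$ \cite[Proposition~2.1]{ATW08}. Here $\deg\theta'=m_H+\lfloor\varphi_X(H)\rfloor$. So the restriction of $\theta'(\alpha_H)/\alpha_H^{m_H}$ to $H$ vanishes at $X$ to order exactly $\lfloor\varphi_X(H)\rfloor$. This gives an exact sequence
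\[
0\to E(\m+\one_H)\to E(\m)\to\mathcal{O}_H(-\kappa_H)\to0 .
\]
The last map is given by three forms on $H$, of degrees $d_i-\kappa_H$, with no common zero. If one is a non-zero constant, we use it to clear the other two and multiply the corresponding $\theta_i$ by $\alpha_H$. The result is a basis of $D(\m+\one_H)$. If none is, then $H^1(E(\m+\one_H)(\kappa_H))\ne0$, so $\m+\one_H$ is not free. If $\kappa_H\ge d_2$, the first two forms are constants, and if both vanish the third has no zeros. This proves (1).

The local bases for $\m-\one_H$ show that $\alpha_HE(\m-\one_H)/\alpha_HE(\m)$ is a line subbundle of $E(\m)|_H$, isomorphic to $\mathcal{O}_H(-\beta_H)$. Its sections are the relations in (2), so the $s_i$ have no common zero. If $s_i$ is a non-zero constant, replace $\theta_i$ by $\alpha_H^{-1}\sum s_j\theta_j$ and apply Saito's criterion. The last claim follows as in (1).
\end{proof}

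\begin{cor}\label{cor:moves}
Let $\m'$ be free with $\Gamma(\m')\le1$, and let $\m=\m'\pm\one_H$. Then $\m$ is free in each of the following cases.
\begin{enumerate}
\item $\Gamma(\m)\ge\Gamma(\m')$.
\item $\m=\m'+\one_H$, $\Gamma(\m)=0$, and $D(\m')\setminus D(\m)$ contains an element of degree $|\m|/3-1$.
\end{enumerate}
\end{cor}
\begin{proof}
The middle exponent $d_2$ of $\m'$ is within $1/3$ of $|\m'|/3$. In case (1), \eqref{eq:step} therefore gives $\kappa_H(\m')\ge d_2$ or $\beta_H(\m')\le d_2$, according to the sign. In case (2) it gives $\kappa_H(\m')=d_1=|\m|/3-1$.
\end{proof}

\subsection{Terminal multiplicities}
Call a free multiplicity $\m$ on $\A$ \emph{terminal} if no $\m-\one_H$ is free. Put $g=d_3-d_2$. For $v\in V$, let $\dd_v\theta$ be the derivative of the coefficients of $\theta$ in the direction $v$.

\begin{prop}\label{prop:terminal}
If $\m$ is terminal, then $\beta_H\ge d_2+1$ for all $H$. If moreover $g\ge1$, then $\beta_H\ge d_3+1$ for at least $2g+1$ lines.
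\end{prop}
\begin{proof}
The first claim is Lemma~\ref{lem:ad}(2). Let $g\ge1$. The same lemma shows that $\beta_H\ge d_3+1$ whenever the relation for $H$ has $s_3\ne0$. So it suffices to find $2g+1$ such lines.

For $j=1,2$, let $\omega_j(v)$ be the coefficient of $\theta_3$ in $\dd_v\theta_j$. It is a rational function of degree at most $-g-1$, regular off $\A$. At the generic point of $H$, the field $\dd_v\theta_j$ lies in $D(\m-\one_H)$, and it lies in $D(\m)$ if $v\in H$. Thus $\omega_j(v)$ has at most a simple pole along $H$, and none if $v\in H$ or $s_3=0$.

Suppose $\omega=\omega_j$ is non-zero, and let $B$ be its set of polar lines. Since the degree is negative, there is some $H\in B$. The residue $\rho=(\alpha_H\omega(v))|_H/\alpha_H(v)$ is independent of $v\notin H$. It is non-zero of degree at most $-g$, so it has at least $g$ poles, counted with order. If $H,K,L\in B$ meet at $X$, take $v\in K\setminus H$. Then $\alpha_H\alpha_L\omega(v)$ is regular near $X$, so $\rho$ has at most a simple pole there. The same argument without the factor $\alpha_L$ shows that $\rho$ is regular at every other point. So $H$ contains at least $g$ triple points of $B$, and $|B|\ge2g+1$.

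Suppose instead that $\omega_1=\omega_2=0$. The span of $\theta_1,\theta_2$ over the function field is then stable under differentiation, so it has a constant basis. Hence $\theta_1(\alpha)=\theta_2(\alpha)=0$ for some linear form $\alpha\neq 0$, and $\theta_3(\alpha)$ divides $\theta(\alpha)$ for every $\theta\in D(\m)$. Apply this to $\prod_K\alpha_K^{m_K}\dd_v$, and to $\prod_{K\ne K'}\alpha_K^{m_K}\dd_v$ with $v\in K'$. It follows that $H=\ker\alpha$ belongs to $\A$, that $\theta_3(\alpha)$ is a constant times $\alpha^{m_H}$, and that $d_3=m_H$.

Let $X=H\cap K\cap L$ be a triple point. For $j=1,2$, the polynomial $\theta_j(\alpha_K)$ is divisible by $\alpha_K^{m_K}\alpha_L^{m_L}$. These two polynomials do not both vanish, since $\theta_1,\theta_2$ are independent. So $m_K+m_L\le d_2<m_H$, and therefore $\beta_H=m_H=d_3$. Also $s_3\ne0$ for $H$, as otherwise $\alpha^{-1}(s_1\theta_1+s_2\theta_2)$ would kill $\alpha$ and so lie in $D(\m)$. Thus $\m-\one_H$ is free, a contradiction.
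\end{proof}

Let $t^\circ$ be the number of proper points. At a triple point $X$, the three numbers $\lceil\varphi_X(H)\rceil$ add up to $(m_X-\xi_X)/2$, plus $3/2$ if $X$ is proper. Proposition~\ref{prop:terminal} gives $\sum\beta_H\ge n(d_2+1)+g(2g+1)$, and we have $3d_2\ge|\m|-g$. So every terminal multiplicity satisfies
\begin{equation}\label{eq:lin1}
\sum_Hm_H\big(n-3-\tfrac32t_H\big)+\tfrac32\sum_X\xi_X+3n\le\tfrac92t^\circ+g(n-3-6g).
\end{equation}
The last term is at most $0$ when $n\le9$. Substituting for $t_H$ and $t$ turns \eqref{eq:lin1} into
\begin{equation}\label{eq:lin2}
(n-9)|\m|+3\sum_{X\text{ double}}(m_X+2)+6\sum_{X\text{ improper}}(\xi_X+3)\le N_n,
\end{equation}
where $N_n=3n(n-5)+\max_{g\in\mathbb{Z}}4g(n-3-6g)$. For $n=8,\dots,12$ we have $N_n=72,108,154,206,264$, and in general $N_n\le3n(n-5)+(n-3)^2/6$.

\subsection{Universal derivations}
Let $\mu\ge0$. A derivation $\zeta\in D(\mu+\one_\A)$ of degree $h+1$ is \emph{universal} for $\mu$ if $\dd_1\zeta,\dd_2\zeta,\dd_3\zeta$ is a basis of $D(\mu)$. For a rational vector field $\eta$, put $\dd_\eta\zeta=\sum\eta(x_i)\dd_i\zeta$. Part (1) below is Yoshinaga's argument \cite{Y02}, and a version of part (2) appears in \cite{ARSY}.

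\begin{lem}\label{lem:univ}
Let $\zeta$ be universal for $\mu$, and assume $\beta_H(\mu)=h$ whenever $\mu_H>0$.
\begin{enumerate}
\item $\zeta(\alpha_H)$ vanishes to order exactly $\mu_H+1$ along $H$. For $B\subset\A$, the map $\eta\mapsto\dd_\eta\zeta$ is an isomorphism $D(\one_B)\to D(\mu+\one_B)$.
\item If $\mu_H>0$, there is a vector $v_H\neq 0$, unique up to scale, such that $\alpha_H$ divides $\dd_{v_H}\zeta$. It satisfies $\alpha_H(v_H)\ne0$. For $\one_B\le\mu$, we have $\dd_\eta\zeta\in D(\mu-\one_B)$ if and only if $\eta$ is regular off $B$ and, generically along each $H\in B$, is a regular field plus a regular multiple of $v_H/\alpha_H$.
\item If $K\ne H$ and $\alpha_K(v_H)\ne0$, then $\mu-\one_H+\one_K$ is free.
\item For all $v\in V$ we have $hv=\sum_H\mu_H\,\alpha_H(v)\,v_H/\alpha_H(v_H)$.
\end{enumerate}
\end{lem}
\begin{proof}
A higher order of vanishing would put the basis of $D(\mu)$ in $D(\mu+\one_H)$, contradicting Saito's criterion. The identity $(\dd_\eta\zeta)(\alpha_H)=\eta(\zeta(\alpha_H))$ then gives (1). Part (2) is Lemma~\ref{lem:ad}(2), where now the $s_i$ are constants. If $\alpha_H(v_H)$ were zero, $\dd_{v_H}\zeta/\alpha_H$ would be an element of $D(\mu)$ of degree $h-1$. A basis for (3) consists of $(\alpha_K/\alpha_H)\dd_{v_H}\zeta$ and the fields $\dd_w\zeta$, where $w$ runs over a basis of $K$.

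For (4), a comparison of leading terms along each line shows that
\[
\dd_w\dd_v\zeta-\sum_H\mu_H\frac{\alpha_H(w)\alpha_H(v)}{\alpha_H(v_H)}\cdot\frac{\dd_{v_H}\zeta}{\alpha_H}
\]
lies in $D(\mu)$. It has degree $h-1$, so it is zero. Now contract in $w$ with the Euler field.
\end{proof}

\section{Free multiplicities on the non-Fano arrangement}\label{sec:fano}

A \emph{base of level $p\ge0$} is a vector $\mu=(p,p,p,p;q_1,q_2,q_3)$ whose $q_i\ge0$ are even with sum $2p$. A base has $\beta_H=2p$ whenever $\mu_H>0$. These weights are suggested by the Dunkl systems and $\vee$-systems of \cite{CHL,FV}, but we use no result from there.

\begin{prop}\label{prop:base}
Every base $\mu$ has a universal derivation. If $p\geq 1$, then $v_{C_i}$ is the $i$th coordinate vector when $q_i>0$, and $v_{L_0}=(2p-q_1,2p-q_2,2p-q_3)$. The other $v_{L_j}$ arise by the same sign changes as $\alpha_j$.

For $B\subset\F$, the vector $\mu+\one_B$ is free if and only if $B$ is a free arrangement. The same holds for $\mu-\one_B$, provided that $\one_B\le\mu$ and at least two $q_i$ are positive.
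\end{prop}
\begin{proof}
For $a\ge0$ consider the series
\[
k_a(s)=e^s\sum_{j=0}^a\frac{\binom aj}{\binom{2a}j}\frac{(-2s)^j}{j!}=\sum_{j\ge0}c_js^j .
\]
It solves $sk''-2ak'=sk$, so $(j+1)(j-2a)c_{j+1}=c_{j-1}$, where $c_{-1}=0$. Hence $c_j\ne0$ for even $j$, and $c_j=0$ for odd $j<2a+1$. Since $k_a$ is not an even series, $c_j\ne0$ for odd $j\ge2a+1$. Let $E_a$ and $O_a$ be its even and odd parts.

Write $q_i=2a_i$, so that $\sum a_i=p$. Let $f_i$ be the coefficient of $T^{2p+1}$ in $O_{a_i}(x_iT)\prod_{j\ne i}E_{a_j}(x_jT)$, and put $\zeta=\sum f_i\dd_i$. Then $x_i^{q_i+1}$ divides $f_i$. The product of the three odd parts has order $2p+3$ in $T$. So for any signs $\epsilon_i$, the coefficient of $T^{2p+1}$ in $\prod k_{a_i}(\epsilon_ix_iT)$ is $\sum\epsilon_if_i$. This product equals $\exp(T\sum\epsilon_ix_i)$ times a polynomial of degree $p$ in $T$. Thus $(\sum\epsilon_ix_i)^{p+1}$ divides $\sum\epsilon_if_i$, and $\zeta\in D(\mu+\one_\F)$.

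Divide the first two rows of the matrix $(\dd_jf_i)$ by $x_1^{q_1}$ and $x_2^{q_2}$ respectively, and evaluate at $(0,0,1)$. The result is triangular, and its diagonal entries are non-zero by what we know of the $c_j$. So the $\dd_i\zeta$ are independent. Their degrees add up to $6p=|\mu|$, so $\zeta$ is universal.

Since $\zeta$ is invariant under sign changes, $v_{C_i}$ is a coordinate vector and the $v_{L_j}$ differ by signs. Scale $v_{L_0}=(u_1,u_2,u_3)$ so that $\sum u_i=1$. Lemma~\ref{lem:univ}(4) gives $2p=q_i+4pu_i$, as claimed.

The statement on $\mu+\one_B$ is Lemma~\ref{lem:univ}(1). If two $q_i$ are positive, then no $u_i$ vanishes, and the diagonal isomorphism $V^*\to V$ with entries $u_i$ sends each $\alpha_H$ to a multiple of $v_H$. By Lemma~\ref{lem:univ}(2), it identifies $D(\mu-\one_B)$ with the module of logarithmic $1$-forms of $B$. That module is the dual of $D(\one_B)$.
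\end{proof}

\begin{thm}\label{thm:fano}
A multiplicity $\m$ on $\F$ is free if and only if, up to symmetry, one of the following holds.
\begin{itemize}
\item[(a)] $\m=(p,p,p,p;q,1,1)$ with $q\ge2p+2$, or $\m=(M,1,1,1;1,1,1)$ with $M\ge4$. The exponents are $(2p+1,2p+1,q)$ and $(3,3,M)$ respectively.
\item[(b)] $3W(p_0,p_1,p_2,p_3)+(P-2Q)^2\le6\tau$, and $\m$ is not of the form $(p\pm1,p,p,p;q_1,q_2,q_3)$ with all $q_i$ odd and $Q=2p\mp1$.
\end{itemize}
In case (b), $\m$ is balanced and $\Gamma\le4$, so the exponents are given by \eqref{eq:GF}.
\end{thm}

\begin{proof}
We first solve the inequality in (b). Let $r$ be the number of odd $q_i$, and let $r'$ be the number of odd integers among $q_1,q_2+1,q_3+1$. If $P$ is odd then $\tau=3$. If $P$ is even then $\tau$ is even and at most $6$. So the inequality forces $W\le12$, and $W\le3$ when $P$ is odd. With $u=Q-2p\equiv r\equiv r'\pmod2$, the solutions up to symmetry are as follows.
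\[
\begin{array}{c|l|l}
\text{row}&(p_0,p_1,p_2,p_3)&\text{condition}\\\hline
1&(p,p,p,p)&|u|\le r\\
2&(p+1,p,p,p)&-1\le u\le2\\
3&(p+1,p+1,p+1,p)&0\le u\le3\\
4&(p+1,p+1,p,p)&|u-1|\le r'-1\\
5&(p+1,p-1,p,p)&|u|\le r'-2\\
6&(p+2,p,p,p)&r=3,\ u=1\\
7&(p-2,p,p,p)&r=3,\ u=-1
\end{array}
\]
In every row $|p_i-p_j|\le2$ and $Q\le p_i+p_j+3$ for $i\neq j$, so all solutions are balanced. The two exceptions in (b) are row 2 with $(r,u)=(3,-1)$ and row 3 with $(r,u)=(3,3)$. Below, $\mu$ denotes a suitable base and $\zeta$ its universal derivation. A word such as $oee$ records the parities of $q_1,q_2,q_3$.

\emph{Freeness of the entries.} In row 1 we have $\m=\mu+\sum\epsilon_i\one_{C_i}$ with $\epsilon_i\in\{0,\pm1\}$. The fields $x_i^{\epsilon_i}\dd_i\zeta$ form a basis.

In rows 2--4, let $B^+$ consist of the $C_i$ with $q_i$ odd and the $L_i$ with $p_i=p+1$. Let $B^-$ consist of the same $C_i$ and the remaining $L_i$. If $u=r$ then $\m=\mu+\one_{B^+}$, and if $u=2-r$ then $\m=\mu-\one_{B^-}$. For the two exceptions, $B^\pm$ is $X_3$, which is not free. In all other such entries, $B^\pm$ has at most three lines, or is $A_1\times A_2$ or the deleted $A_3$ arrangement, so it is free. Proposition~\ref{prop:base} settles these entries, and it still applies if one even $q_i$ is zero. The remaining entries are handled in five groups.
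\begin{itemize}
\item Rows 2 and 3 with $(r,u)=(3,1)$, and row 4 with $oee$ and $u\in\{-1,3\}$, have $\Gamma=1$. They are obtained from the entries just treated by changing one $q_i$ by one. For rows 2 and 3 start from $(r,u)=(2,2)$ and $(2,0)$ respectively, and for row 4 start from $eee$. Corollary~\ref{cor:moves}(1) applies.
\item Row 2 with $(r,u)=(1,-1)$, row 3 with $(r,u)=(1,3)$, and row 5 with $eee$ have the form $\mu-\one_H+\one_K$. The pair $(H,K)$ is $(C_i,L_0)$, $(L_3,C_i)$, and $(L_1,L_0)$ respectively. In each case $\alpha_K(v_H)\ne0$; in the last, this number is $-2q_1$. Lemma~\ref{lem:univ}(3) applies.
\item Row 4 with $ooo$, and row 6, have $\Gamma=0$. They equal $\m'+\one_{L_1}$ and $\m'+\one_{L_0}$, where $\m'$ is row 2 with $(r,u)=(3,1)$. For $\mu=\m'-\one_{L_0}-\one_\F$, the field $\alpha_0\zeta$ has degree $2p$ and lies in $D(\m')\setminus D(\m)$. Corollary~\ref{cor:moves}(2) applies.
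\item Row 5 with $ooe$ (equivalently $oeo$) has $\Gamma=0$, and $\m'=\m-\one_{L_0}$ is a free entry of row 3. For $\mu=(p,p,p,p;q_1-1,q_2+1,q_3)$, the field $\dd_2\zeta/x_2$ has degree $2p-1$ and lies in $D(\m')\setminus D(\m)$. Corollary~\ref{cor:moves}(2) applies. Row 5 with $oee$ then follows from Corollary~\ref{cor:moves}(1) by changing $q_2$.
\item In row 7 take $\mu=(p,p,p,p;q_1+1,q_2+1,q_3-1)$ and $v=v_{L_0}$, whose third coordinate is non-zero. The fields $\dd_1\zeta/x_1$, $\dd_2\zeta/x_2$, and $x_3\dd_v\zeta/\alpha_0$ form a basis of $D(\m+\one_{L_0})$, of degrees $2p-1,2p-1,2p$. By \eqref{eq:step} we have $\beta_{L_0}=2p$ there. The first two fields are independent modulo $\alpha_0$, because $v$ generates the relations among the $\dd_i\zeta$. So $s_3$ is a non-zero constant, and $\m$ is free by Lemma~\ref{lem:ad}(2).
\end{itemize}
The families in (a) follow from the entries with $q=2p+1$ and $M=3$ by repeated use of Lemma~\ref{lem:ad}(1).

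\emph{Necessity.} If $\m$ is free and balanced, then $\Gamma\ge0$ and \eqref{eq:GF} put it in the table. Suppose $\m$ is free, unbalanced, and not in (a), with $|\m|$ minimal.

Assume first that $\m$ is terminal. Give each $L_i$ the weight $y=3$ and each $C_i$ the weight $y=2$. A triple point $X=L_i\cap L_j\cap C_k$ contributes at most $p_i+p_j+2q_k-\xi_X$ to $\sum y_H(\beta_H-m_H)$, plus $4$ if it is proper. With Proposition~\ref{prop:terminal} this gives
\[
6|\m|-\sum\xi_X+4t^\circ\ge\sum y_H\beta_H\ge18(d_2+1)+2g(2g+1)\ge6|\m|+18 .
\]
Since some $\xi_X\ge2$, five points are proper and the sixth has excess $2$. Then $\tau=5$, which is impossible. So $\m'=\m-\one_H$ is free for some $H$, and $\kappa_H(\m')$ is an exponent of $\m'$. There are three cases.

\emph{Case 1: $m_H\ge2$.} Suppose $\m'$ is in (a). The lines other than the heaviest have $\kappa\in\{2p-1,2p\}$ in the first family and $\kappa=2$ in the second. These are not exponents, so $H$ is the heaviest line and $\m$ is in (a), a contradiction. Thus $\m'$ is in the table, and $H$ is the heaviest line at a point of excess $1$.

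If $H$ is a coordinate line, the table gives $\m'=(p,p,p,p;2p+1,1,1)$, so $\m$ is in (a). Otherwise $\m'$ is in row 5, 6, or 7. Then $\m$ has $P$ odd and $R=3+4j$, where $j$ is its number of points of excess $2$. For rows 5 and 7 we get $j=1$ and $W=19$, so $\Gamma(\m)<0$. For row 6 we get $W=27$, so $\Gamma(\m)\ge0$ forces $j=3$ and $\m=(4,1,1,1;1,1,1)$. This is in (a).

\emph{Case 2: $H=L_0$ and $p_0=1$.} By Theorem~\ref{thm:DW}, $\m'=(0,k,k,k;1,1,1)$. Here $\kappa_H(\m')=3$, so $k=2$ and $\m$ is balanced.

\emph{Case 3: $H=C_3$ and $q_3=1$.} Now $\m'$ is free on $A_3$, and
\[
d_1(\m')\le\kappa:=\kappa_H(\m')=\min\{p_0,p_3\}+\min\{p_1,p_2\}.
\]
Suppose $\m'$ is balanced, and let $\tau'\le4$ be its value of $\tau$. Put $a=|p_0-p_3|$ and $b=|p_1-p_2|$. Since $\m$ is unbalanced, we may assume $a\ge3$. We have $R=\tau'+(a-1)^2+(b-1)^2$ and $W(p_0,p_1,p_2,p_3)\ge2a^2+2b^2$. So \eqref{eq:GF} gives $\tau'+2\ge2a+2b$, which forces $a=3$, $b=0$, and $\tau'=4$. But then $P$ is odd, so $\tau'=2$, a contradiction.

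Hence $\m'$ is unbalanced, and we may assume \eqref{eq:FV}. Put $s=p_2+p_3$. Since $\kappa\le s$, \eqref{eq:FVd} gives $e_Y\le\kappa\le s$. We go through the possible values of $e_Y$.
\begin{itemize}
\item If $e_Y=p_0+p_1$, then $q_2=1$, $p_0=p_2$, and $p_1=p_3$. Now $\kappa=s$ forces all $p_i$ to be equal, so $\m$ is in (a).
\item If $e_Y=p_0+q_1$, then $p_0=1$ and $q_1=s-1$. So $p_2=q_2=1$ and $s=\kappa=2$. Thus $\m=(1,p_1,1,1;1,1,1)$, which is in (a). The case $e_Y=p_1+q_1$ is symmetric.
\item Otherwise $\xi_Y=0$ and $m_Y\le2s+1$. Each inequality in \eqref{eq:FV} then has slack at most $2$, so $\m'$ is balanced.
\end{itemize}
Every case gives a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm:fano} shows that a constant multiplicity $c$ is free exactly for $c\in\{1,3\}$, and that $(p,p,p,p;q,1,1)$ is free exactly for $q\ge2p-5$. The first statement and the sufficiency in the second are due to \cite{MRW}.
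\end{remark}

\section{Arrangements with a free multiplicity}\label{sec:main}

\begin{thm}\label{thm:main}
A triple arrangement has a free multiplicity if and only if it is the Boolean arrangement, $A_1\times A_2$, the deleted $A_3$ arrangement, a member of the moduli of $X_3$, the $A_3$ arrangement, the non-Fano arrangement, or the dual Hesse arrangement.
\end{thm}

We first treat terminal multiplicities, by distributing the terms $\gamma_X$ of \eqref{eq:local} among the lines. Say that $H$ \emph{dominates} a triple point $X$ if $\xi_X\ge4$ and $H$ is the heaviest line through $X$. A line $H$ of multiplicity $a$ receives the following \emph{charge} at a point $X\in H$.
\begin{itemize}
\item If $a=1$, it receives $1$ when some line through $X$ has multiplicity at least $3$. Otherwise it receives $0$ at a triple point and $1/2$ at a double point.
\item If $a\ge2$ and $X$ is triple, it receives $2a-4$ when $H$ dominates $X$, and $\lfloor a^2/4\rfloor$ otherwise. Note that $\lfloor a^2/4\rfloor\ge2a-4$, with equality for $a=3,4,5$.
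\item If $a\ge2$ and $X$ is double, it receives $3/2$ when $a=2$, and $a-1$ when $a\ge3$.
\end{itemize}
Let $\nu(H)$ be the total charge of $H$ minus $m_H^2$.

\begin{lem}\label{lem:charge}
The charges at $X$ add up to at most $\gamma_X$. Hence $\Gamma\le-\sum_H\nu(H)$.
\end{lem}
\begin{proof}
This is immediate at a double point. Let $X$ be a triple point with multiplicities $a\ge b\ge c$. If $b=c=1$ and $a\ge3$, both sides equal $2a-2$. If $X$ is dominated and $\sigma=b+c\ge3$, then
\[
\gamma_X-(2a-4)\ge(\sigma+4)(\sigma-2)+4-2bc\ge b^2+c^2+2,
\]
which covers the other two charges.

In the remaining cases $\xi_X\le3$. Let $o$ be the number of odd entries among $a,b,c$. We need $W(a,b,c)+o-3\Delta_X^2$ to be at least $4$ when $c=1$ and $a\ge3$, and at least $0$ otherwise. If $\Delta_X=1$, then $o=3$, or $o=1$ and $W\ge2$. If $\Delta_X\in\{2,3\}$, then $W\ge2(\Delta_X+1)^2\ge3\Delta_X^2$. So the expression is never negative. Now let $c=1$, $b\ge2$, and $a\ge3$. If $a=b$, then $W\ge8$ and $\Delta_X=1$. If $a>b$, then $\Delta_X=a-b-1$ and $W\ge(\Delta_X+2)^2+(\Delta_X+1)^2+1\ge3\Delta_X^2+4$.
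\end{proof}

\begin{prop}\label{prop:noterminal}
A triple arrangement with a terminal multiplicity is listed.
\end{prop}
\begin{proof}
Suppose $\m$ is terminal and $\A$ is not listed. Let $M=\max m_H$.

\emph{Step 1: $n\le7$.} If $n\le6$, then $t\le n-4$ by Lemma~\ref{lem:listed}. All coefficients $n-3-\frac32t_H$ are non-negative and $\frac92t<3n$, so \eqref{eq:lin1} fails.

If $n=7$ then $t\le5$, so at most two lines have $t_H=3$. Let $\Lambda\ge5$ be the total multiplicity of the other lines. A line with $t_H=3$ has two triple points whose other lines are all counted in $\Lambda$, so $2m_H\le\Lambda+\sum\xi_X$. Its coefficient in \eqref{eq:lin1} is $-1/2$, and the other coefficients are at least $1$. The left side of \eqref{eq:lin1} is thus at least $\Lambda/2+21>45/2$, a contradiction.

From now on $n\ge8$. If $n$ is even, every $\delta_H$ is odd. If $n=9$, then $n_2\ge6$ by Lemma~\ref{lem:listed}. If $n=11$, then $n_2\equiv1\pmod3$ and every $\delta_H$ is even, so $n_2\ge4$.

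\emph{Step 2: $M=1$.} Here $d_1=1$ and $\Gamma=n-n_2$, so \eqref{eq:gamma} gives $(n-3)^2\le4(n-n_2)$. This fails for $n\ge10$. By the bounds on $n_2$, it also fails for $n=8,9$.

\emph{Step 3: $M=2$.} Suppose $k$ lines have multiplicity $2$ and $l$ have multiplicity $1$. A line of multiplicity $2$ has $\beta_H\le k+1$. So $k\ge d_2\ge(2k+l-g)/3$, that is, $l\le k+g$. By \eqref{eq:gamma} and Lemma~\ref{lem:charge},
\begin{equation}\label{eq:two}
g^2\le\Gamma\le l-\frac{n-9}2\,k-\sum_{m_H=2}\delta_H-\frac12\sum_{m_H=1}\delta_H .
\end{equation}
For $n\ge11$ the right side is less than $l-k\le g$. For $n=10$ it is at most $(l-3k)/2<g/2$. For $n=9$ it is at most $l-6\le(g-3)/2$. Each of these is impossible.

For $n=8$ the right side is at most $(l-k)/2\le g/2$. So $g=0$, $k=l=4$, every $\delta_H=1$, and equality holds in Lemma~\ref{lem:charge} at every point. This excludes points of type $(2,2)$ and $(2,1,1)$, so all four double points have type $(2,1)$. Any two simple lines must then meet at a point of type $(1,1,1)$. That is impossible with four simple lines.

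From now on $M\ge3$. Every simple line meets a line of multiplicity $M$, so it has $\nu\ge0$.

\emph{Step 4: $n\in\{8,10,12\}$.} Since $\sum_{X\text{ double}}(m_X+2)=\sum\delta_H(m_H+1)$, inequality \eqref{eq:lin2} becomes
\begin{equation}\label{eq:even}
(n-6)|\m|+3\sum_H(\delta_H-1)(m_H+1)+6\sum_{X\text{ improper}}(\xi_X+3)\le N_n-3n .
\end{equation}
Take a line of multiplicity $M$. Together with its partner at one double point, it contributes at least $(n-6)(M+1)$ to the left side. So does each of its triple points, counted with the two other lines through it, and so does each further pair of its double points. Hence $\frac n2(n-6)(M+1)\le N_n-3n$, which gives $M\le5$.

Let $n=8$. Then $|\m|\ge10$, $n_2\equiv1\pmod3$, and the right side of \eqref{eq:even} is $48$. It follows that every $\delta_H=1$ and at most one triple point is improper. A line of multiplicity $M$ thus has two proper points, so $|\m|\ge3M+5\ge14$. Now \eqref{eq:even} gives $\xi_X=0$ everywhere, so $R\le8$. By \eqref{eq:local} and the Cauchy--Schwarz inequality,
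\[
\tfrac43\Gamma=R+\tfrac13|\m|^2-\sum_Hm_H^2-\sum_{X\text{ double}}m_X^2\le8-\tfrac1{24}|\m|^2<0,
\]
a contradiction.

\emph{Step 5: $n\ge10$.} We show that $\nu(H)>0$ whenever $a=m_H\ge2$. This contradicts $\Gamma\ge0$. For $a=2$ we have $\nu(H)\ge(n-1)/2-4>0$. For $3\le a\le n-4$ we have
\[
\nu(H)\ge(n-1)(a-2)+\delta_H-a^2=(a-3)(n-4-a)+n-10+\delta_H>0 .
\]
Let $a\ge n-3$. By Step 4, $n=11$ or $n\ge13$. If $H$ has four triple points that it does not dominate, then $\nu(H)\ge4\lfloor a^2/4\rfloor+(n-9)(a-2)-a^2>0$. So suppose it has at most three. We estimate \eqref{eq:lin2} along $H$, assigning the term $(n-9)m_K$ of each other line $K$ to the point $H\cap K$.

Let $n\ge13$ and $w=n-9\ge4$. A double point on $H$ contributes at least $w+2a+9$. A triple point dominated by $H$ contributes at least twice that. Any other triple point on $H$ contributes at least $2w+4a-4$. So the left side of \eqref{eq:lin2} is at least
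\[
wa+(n-1)(w+2a+9)-66\ge4n^2-21n-33 .
\]
This exceeds $N_n$ by at least $\frac56(n-3)^2-42>0$.

Let $n=11$, so $a\ge8$. Since $n_2\ge4$, inequality \eqref{eq:lin2} gives
\[
2|\m|+3\sum_{X\text{ double}}(m_X-2)+6\sum_{X\text{ improper}}(\xi_X+3)\le158 .
\]
The line $H$ contributes at least $16$, and each triple point on it at least $18$. A point dominated by $H$, or a pair of double points on $H$, contributes at least $46$. The total is at least $16+3\cdot18+2\cdot46=162$, a contradiction.

\emph{Step 6: $n=9$.} Since $n_2\ge6$, inequality \eqref{eq:lin2} gives
\begin{equation}\label{eq:nine}
\sum_H\delta_H(m_H-1)+2\sum_{X\text{ improper}}(\xi_X+3)\le36-4n_2\le12 .
\end{equation}
So no point is dominated. Let $B$ be the set of lines with $\delta_H>0$. Every $\delta_H$ is even, so $|B|\ge5$, and the lines of $B$ have multiplicity at most $7$. Let $j\ge1$ be the number of lines of multiplicity at least $3$. The charges give the following bounds.
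\begin{itemize}
\item Every line has $\nu\ge-1$, and $\nu\ge0$ if its multiplicity is at most $2$.
\item A line of $B$ with $2\le m_H\le6$ has $\nu\ge1$.
\item A simple line has $\nu\ge\lceil j/2\rceil-1$, plus $1/2$ for each of its double points with a line of multiplicity at most $2$. In particular, a simple line of $B$ has $\nu\ge1/2$, and $\nu\ge1$ if $j\ge3$.
\end{itemize}
Suppose no line of $B$ has multiplicity $7$. Then $\sum\nu\ge5-4$ if $j\ge3$, and $\sum\nu\ge5/2-2$ if $j\le2$.

Suppose $H\in B$ has multiplicity $7$. By \eqref{eq:nine}, $\delta_H=2$, the other lines of $B$ are simple, and all triple points are proper. Each of the three triple points on $H$ contains another line of multiplicity at least $4$, so $j\ge4$. Each simple line of $B$ has a double point with another simple line, so it has $\nu\ge3/2$. Thus $\sum\nu\ge6-5$.

In every case $\sum\nu>0$, which contradicts $\Gamma\ge0$.
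\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The members of the moduli of $X_3$ have the free multiplicity $[2,2,2,1,1,1]$, and the other six arrangements are free.

Conversely, let $\m$ be a free multiplicity on an unlisted $\A$, with $|\m|$ minimal among all such pairs. By Proposition~\ref{prop:noterminal}, $\m'=\m-\one_K$ is free for some $K$. By minimality, $m_K=1$. The arrangement $\A'=\A\setminus\{K\}$ has rank three, since otherwise $\A$ would be listed. So $\A'$ is listed.

By Lemma~\ref{lem:ad}(1), $\kappa=\kappa_K(\m')$ is an exponent of $\m'$, and some $\theta\in D(\m')$ of degree $\kappa$ is not tangent to $K$. Here $\kappa$ is the sum, over the double points of $\A'$ on $K$, of the smaller of the two multiplicities. As $\kappa>0$, we have $t_K\ge1$. This excludes $\A'=\He$, and by Lemma~\ref{lem:listed} it excludes $n\le6$.

If $\A'$ is $X_3$, then each of its double points lies on a simple line. So Theorem~\ref{thm:DW} gives $t_K=\kappa\ge3$, and $\A=\F$. If $\A'=A_3$ and $t_K\ge2$, then again $\A=\F$. Any two double points of $\F$ are joined by a line of $\F$. So we are left with $\A'\in\{A_3,\F\}$ and $t_K=1$. We may assume that $K$ passes through $C_1\cap C_2$, so $\kappa=\min\{q_1,q_2\}$.

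Write $\theta(x_i)=\lambda_ix_i^\kappa$ for $i=1,2$, with $\lambda_i\in\kk$. Each of the points $(1,\pm1,0)$ lies on two of the lines $L_j$, so $\theta$ is radial there. This gives $\lambda_1=\lambda_2=(-1)^{\kappa+1}\lambda_1$. If $\kappa\le2$, then $\theta$ is tangent to $K$. Hence $\kappa\ge3$, which rules out case (a) of Theorem~\ref{thm:fano}.

If $\m'$ is a multiplicity on $A_3$ satisfying \eqref{eq:FV}, then $p_0,p_1,q_1\ge\kappa$, and \eqref{eq:FVd} gives $d_1>\kappa$. Otherwise $\m'$ is balanced. Then \eqref{eq:GA} or \eqref{eq:GF} gives $\Gamma\le4$ and $|\m'|\ge6\kappa-4$. By \eqref{eq:gamma}, $d_1\ge2\kappa-8/3>\kappa$. In both cases $\kappa$ is not an exponent of $\m'$, a contradiction.
\end{proof}

\section{Free multiplicities on the dual Hesse arrangement}\label{sec:hesse}

In this section an integer also denotes the corresponding constant multiplicity. The arrangement $\He$ is the reflection arrangement of $G=G(3,3,3)$, and we may take $\kk=\mathbb{C}$. By \cite[Theorem~1.1]{HMRS}, the multiplicities $2k$ and $2k+1$ are free for $k\geq0$. Their exponents are $(6k,6k,6k)$ and $(6k+1,6k+4,6k+4)$.

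Let $\zeta_k$ span the part of $D(2k+1)$ of degree $6k+1$. The kernel of $v\mapsto\dd_v\zeta_k$ is a proper $G$-stable subspace, hence zero. So $\zeta_k$ is universal for $2k$. For $k\ge1$ we have $\beta_H(2k)=6k$. The line $\kk v_H$ is stable under the reflection in $H$ and is not contained in $H$, so $v_H$ is the root of $H$.

\begin{thm}\label{thm:hesse}
The free multiplicities on $\He$ are the following, where $k\ge1$ and $H,H',K$ are distinct lines.
\begin{enumerate}
\item $2k\pm\one_B$, where $B\subset\He$ has at most three lines, or is $A_1\times A_2$ or the deleted $A_3$ arrangement.
\item $2k-1+\one_C$, where $C$ has at most two lines or consists of three non-concurrent lines, and $2k-1+2\cdot\one_H$.
\item $2k+\one_H-\one_K$, and $2k\pm(\one_H+\one_{H'}-\one_K)$ with $H,H',K$ concurrent.
\item $1+(M-1)\one_H$ with $M\ge4$, which has exponents $(4,4,M)$.
\end{enumerate}
The non-constant multiplicities in (1)--(3) are balanced with $\Gamma\le4$, so their exponents are given by \eqref{eq:GH}.
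\end{thm}

\begin{proof}
We first solve $W(\m)\le3\tau$. The number $\tau$ depends only on the set $B$ of lines with odd multiplicity. Counting in $AG(2,3)$ gives
\[
\begin{array}{c|cccccccccc}
|B|&0&1&2&3&4&5&6&7&8&9\\\hline
\tau&0&4&6&10\text{ or }6&8\text{ or }4&8\text{ or }4&6\text{ or }2&6&8&12
\end{array}
\]
For $|B|=3,4,5,6$, the larger value occurs for three concurrent lines, for $A_1\times A_2$, for the deleted $A_3$ arrangement, and for the complement of three non-concurrent lines, respectively.

If two entries of $\m$ differ by $3$ or more, then $W>36$. If the entries differ by at most $1$, then $W=|B|(9-|B|)$. Otherwise, say that $i$ entries take the largest value and $j$ the smallest. Then $W=9(i+j)-(i-j)^2$. This is $18$ for $\{i,j\}=\{1\}$, it is $26$ for $\{i,j\}=\{1,2\}$, and it is at least $32$ in all other cases. In those last cases all entries must be odd, and $\{i,j\}=\{1,8\}$. So the solutions are (1)--(3), together with
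\[
2k+1-\one_C\ \ (C\ne\emptyset\text{ as in (2)}),\qquad 2k+1+\one_H-\one_K,\qquad 2k+1-2\cdot\one_H .
\]
All solutions are balanced. If one of the displayed multiplicities were free, \eqref{eq:GH} would give $d_1=6k+2$, $6k+3$, and $6k+2$ respectively. But their modules contain $\zeta_k$, $\alpha_H\zeta_k$, and $\zeta_k$ respectively. So they are not free.

\emph{Freeness of (1)--(4).} The multiplicities $2k+\one_B$ are free by Lemma~\ref{lem:univ}(1). Three non-concurrent lines have independent roots, so for such a $B$ the fields $\dd_{v_H}\zeta_k/\alpha_H$ form a basis of $D(2k-\one_B)$. This multiplicity and $2k$ both have $\Gamma=0$. Every other $2k-\one_B$ in (1) is reached from one of them by Corollary~\ref{cor:moves}(1), through multiplicities with $\Gamma=1$.

No two roots of $G$ are orthogonal, so $2k+\one_H-\one_K$ is free by Lemma~\ref{lem:univ}(3). It has $\Gamma=0$, and the rest of (3) follows from Corollary~\ref{cor:moves}(1).

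For (2), start from $2k-1$ and raise one multiplicity at a time. The successive values of $\Gamma$ are $9,4,1,0$, so \eqref{eq:step} gives $\kappa=d_1$ at each step. The generator of degree $d_1$ is $\zeta_{k-1}$ times the linear forms added so far. By Lemma~\ref{lem:univ}(1) it does not lie in the next module, so Lemma~\ref{lem:ad}(1) applies.

Finally, $D(1+(M-1)\one_H)$ is the direct sum of $S\alpha_H^{M-1}\zeta_0$ and the submodule of $D(1)$ that kills $\alpha_H$. This gives (4).

\emph{Necessity.} A balanced free multiplicity has $W\le3\tau$ by \eqref{eq:GH}, so it appears in (1)--(3). Suppose $\m$ is free, unbalanced, and not in (4), with $|\m|$ minimal.

Assume first that $\m$ is terminal. Let $\xi_1\ge\dots\ge\xi_j$ be the excesses that are at least $2$. By \eqref{eq:lin2}, $\sum(\xi_i+3)\le18$, so $j\le3$. Also $R\le12-j+\sum\xi_i^2$. Recall that $W(\m)=9\sum(m_H-\bar m)^2$, where $\bar m$ is the mean. At a point of excess $\xi>0$, the heaviest line exceeds the other two by at least $\xi+1$. Hence $W\ge6(\xi_1+1)^2$.

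If $j\ge2$, two such points give either one line exceeding four others by at least $\xi_2+1$, or two disjoint pairs of lines differing by at least that much. Hence $W\ge\frac{36}5(\xi_2+1)^2$. Put $\xi=\xi_1$. We now have:
\begin{itemize}
\item if $j=1$, then $R\le11+\xi^2<2(\xi+1)^2$;
\item if $j=2$ and $\xi_2<\xi$, then $R\le10+\xi^2+(\xi-1)^2<2(\xi+1)^2$;
\item if $j=3$ and $\xi_2<\xi$, then $3\le\xi\le5$ and $R\le9+\xi^2+2(\xi-1)^2<2(\xi+1)^2$;
\item if $j\ge2$ and $\xi_2=\xi$, then $2\le\xi\le6$ and $R\le9+3\xi^2<\frac{12}5(\xi+1)^2$.
\end{itemize}
In each case $3R<W$, which contradicts $\Gamma\ge0$.

So $\m'=\m-\one_H$ is free for some $H$. By Theorem~\ref{thm:main}, $m_H\ge2$. If $\m'$ is in (4), then its simple lines have $\kappa=2$, which is not an exponent. So $\m$ is in (4). Otherwise $\m'$ is in (1)--(3), and $H$ is the heaviest line at a point of excess $1$. That point has type $(3,1,1)$. Hence $\m'=1+2\cdot\one_H$, or $\m'$ has entries $3,1,1$ and six entries $2$. In the first case $\m$ is in (4). In the second, $\kappa_H(\m')=3$ while the exponents are $(5,6,6)$. Each case is a contradiction.
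\end{proof}

\section{Free extensions}\label{sec:ext}

The six listed arrangements other than $X_3$ have no moduli, so the classification has the following consequence.

\begin{cor}\label{cor:comb}
For a triple arrangement whose lattice is not that of $X_3$, freeness of a multiplicity depends only on the lattice and the multiplicity. For every triple arrangement and every fixed multiplicity, the free locus in the moduli of the lattice is Zariski open.
\end{cor}

The openness question was raised in \cite[Remark~4.3]{DW}. Openness can fail once a quadruple point is allowed \cite{D2}. Our last result extends \cite[Corollary~5.5]{DW} from $X_3$ to all triple arrangements.

\begin{cor}
Let $\mathcal{B}$ be a central arrangement of rank four whose restriction to some $H_0\in\mathcal{B}$ is a triple arrangement. Then freeness of $\mathcal{B}$ is determined by its intersection lattice.
\end{cor}
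\begin{proof}
If the restriction is $X_3$, this is \cite[Corollary~5.5]{DW}. In general, Yoshinaga's theorem \cite{Y04} says that $\mathcal{B}$ is free if and only if its Ziegler restriction to $H_0$ is free and $\mathcal{B}_X$ is free for every rank three flat $X\subset H_0$. Outside the case of $X_3$, the first condition is combinatorial by Corollary~\ref{cor:comb}. By \cite{Y05}, freeness of $\mathcal{B}_X$ is determined by its characteristic polynomial and the exponents of its Ziegler restriction to $H_0$. That restriction has at most three lines, so its exponents are given by \eqref{eq:wak}. Hence the second condition is combinatorial as well.
\end{proof}

\end{document}
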